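\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,url}

\newcommand{\mc}{\mathcal}
\newcommand{\ovl}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\gen}{\mathfrak{g}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\sep}{\mathsf{sep}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\title{Counting non-ruled residue fields by Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
Becher and Grimm proved that a discrete valuation with perfect residue field
has at most $\gen+1$ non-ruled residually transcendental extensions to a
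function field in one variable of genus $\gen$. We give a short proof of
their theorem, including the weighted inequality and the conclusions in the
extremal case. It uses no regular models, intersection theory, base change
or graphs, and it applies to any valuation with any residue field.

\medskip\noindent
\textit{Classification (MSC 2020):} 12J10, 12J20, 14H05, 14H25
\end{abstract}

\maketitle

\section{Introduction}

Let $F/K$ be a \textit{function field in one variable}, that is, a finitely
generated extension of transcendence degree one. Its \textit{constant field}
is the relative algebraic closure of $K$ in $F$, and its genus $\gen(F/K)$ is
taken over this field. One calls $F/K$ \textit{ruled} if $F$ is a rational
function field over the constant field.

Let $T$ be a valuation ring of $K$ with residue field $k$. We identify
equivalent valuations, and we write $\mc O_v$ and $\kappa_v$ for the ring and
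the residue field of a valuation~$v$. Let $\Omega_T(F)$ be the set of
valuations $v$ on $F$ such that $\mc O_v\cap K=T$ and $\kappa_v/k$ is
transcendental. For such $v$, the extension $\kappa_v/k$ is again a function
field in one variable, and we denote its constant field by $\ell_v$. Put
\begin{align*}
\Omega_T^\ast(F)&=\{v\in\Omega_T(F)\mid \kappa_v/k\text{ is not ruled}\},\\
\Omega_T^\circ(F)&=\{v\in\Omega_T^\ast(F)\mid \gen(\kappa_v/k)=0\}.
\end{align*}

Ohm \cite{Ohm} showed that $\Omega_T^\ast(F)$ is empty when $F/K$ is ruled.
In general, the members of $\Omega_T^\ast(F)$ of positive residual genus are
controlled by the genus inequalities of Mathieu \cite{Mathieu}, Matignon
\cite{Mat87} and Green, Matignon and Pop \cite{GMP89}, so the difficulty lies
with $\Omega_T^\circ(F)$. For $T$ complete and discrete, $\Omega_T^\ast(F)$
is finite by \cite[Corollary~3.9]{BGVG}. Becher and Grimm
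\cite[Theorem~5.3]{BG} proved the optimal bound
$$|\Omega_T^\ast(F)|\leq\gen(F/K)+1$$
when $T$ is discrete, $k$ is perfect and $K$ is the constant field of $F/K$.
Their theorem includes a weighted form of the bound and necessary conditions
for equality. Grimm and Manzano-Flores \cite{GMF} adapted the method to obtain
refinements in residue characteristic zero. For arbitrary value groups, and
under restrictions on the residue characteristic, there are results for conics
\cite{GB}, elliptic curves \cite{BGM}, certain curves of prime degree
\cite{Dutta} and hyperelliptic curves \cite{GM}.

The proof in \cite{BG} passes to a relatively minimal regular model and uses a
purely inseparable and an unramified base change. It bounds the Betti number
of an intersection graph by means of Castelnuovo's criterion, the adjunction
formula and the semidefiniteness of the intersection form, and it then studies
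the Galois action on that graph. We prove the whole theorem without any of
these steps (Theorem~\ref{T:main}). Apart from basic facts on valuations and
curves, we need only the Riemann--Roch Theorem and Zariski's Connectedness
Theorem, which also enters in \cite{BG}. The argument has no use for the
hypotheses on $T$ and $k$, so it gives the bound in the generality anticipated
in the introduction of \cite{BG}.

There are two steps. In Section~3 we build up a connected reduced curve one
component at a time, and we note that the Euler characteristic drops whenever
the new component is not ruled. In Section~4 we realise the given residue
fields on such a curve, and we show by a dimension count that its arithmetic
genus is at most $\gen(F/K)$.

Several ideas come from earlier work. The basic observation, that a nonsplit
conic can only be attached to other components in points of degree at least
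two, is that of \cite{BG}, where the inspiration is credited to J.~Van Geel.
Our choice of a component with smallest constant field in
Proposition~\ref{P:count} mirrors the choice of a shortest orbit in
\cite[Theorem~3.4]{BG}, and components without rational places are counted in
\cite{GMF}. Computing an Euler characteristic component by component is a
standard device. The curve in Section~4 comes from the theory of constant
reductions \cite{Mat87,GMP89}. Proposition~\ref{P:genus} is closely related to
the genus inequalities of that theory, and to the comparison of the reduced
special fiber with the generic fiber in \cite{AW}. We prove it directly, and
none of the results mentioned in this introduction is used below.

\section{Preliminaries}

Let $F/K$ be a function field in one variable and $v_0$ a valuation on $K$
with ring~$T$, maximal ideal $\mfm$ and residue field $k$. Let $\Delta$ be the
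divisible hull of $v_0(K^\times)$.

For $x\in F$ transcendental over $K$, the \textit{Gauss extension} of $v_0$ to
$K(x)$ is given by $\sum c_ix^i\mapsto\min_i v_0(c_i)$. It is the only
extension for which $x$ has value $0$ and a residue $\ovl x$ transcendental
over $k$, and its residue field is $k(\ovl x)$
\cite[Corollary~2.2.2]{EP}. Let $V_x$ be the set of its extensions to $F$.
This set is finite and nonempty, and its members have finite ramification
index and residue degree \cite[Theorem~3.3.4]{EP}. We let them take their
values in $\Delta\cup\{\infty\}$. Note that $\Omega_T(F)$ is the union of the
sets $V_x$. In particular, if $T$ is discrete, then so are all members of
$\Omega_T(F)$, and our notation agrees with that of \cite{BG}.

\begin{lem}\label{L:x}
Every finite subset $S$ of $\Omega_T(F)$ is contained in some $V_x$.
\end{lem}
\begin{proof}
We may assume that $S\neq\emptyset$. If $v,v'\in S$ and
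$\mc O_v\subseteq\mc O_{v'}$, then the image of $\mc O_v$ in $\kappa_{v'}$ is
a valuation ring containing $k$ whose residue field $\kappa_v$ is
transcendental over $k$. It is therefore all of $\kappa_{v'}$, whereby $v=v'$.
So the rings $\mc O_v$ for $v\in S$ are pairwise incomparable. By Weak
Approximation \cite[Theorem~3.2.7]{EP}, this implies that
\begin{equation}\label{E:approx}
\bigcap_{v\in S}\mc O_v\longrightarrow\prod_{v\in S}\kappa_v
\quad\text{is surjective.}
\end{equation}
Now choose $x$ with transcendental residue in $\kappa_v$ for each $v\in S$.
\end{proof}

By a \textit{curve} over a field $k$ we mean a reduced projective $k$-scheme
of pure dimension one. Closed subsets carry their reduced structure. For a
coherent sheaf $\mc F$ on a curve, put
$\chi(\mc F)=\dim_kH^0(\mc F)-\dim_kH^1(\mc F)$. This is additive in short
exact sequences. In particular, $\chi(\mc F)\leq\chi(\mc F')$ whenever $\mc F$
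embeds in $\mc F'$ with a cokernel of finite support.

Let $\Gamma$ be an integral curve over $k$, let $\wt\Gamma$ be its
normalization and $\ell$ the constant field of $k(\Gamma)/k$. Degrees of
divisors on $\wt\Gamma$ are taken over $\ell$. We set
$$r_\Gamma=[\ell:k],\qquad g_\Gamma=\gen(k(\Gamma)/k),\qquad
d_\Gamma=\min\{\deg Q\mid Q\in\wt\Gamma\text{ closed}\}.$$
Thus $g_\Gamma=\dim_\ell H^1(\mc O_{\wt\Gamma})$, and the Riemann--Roch
Theorem says that
$$\chi(\mc O_{\wt\Gamma}(D))=r_\Gamma(1-g_\Gamma+\deg D)$$
for any divisor $D$ on $\wt\Gamma$. It follows that
$\chi(\mc O_\Gamma)\leq r_\Gamma(1-g_\Gamma)$. We call $\Gamma$
\textit{ruled} if $k(\Gamma)/k$ is ruled. This holds if and only if
$g_\Gamma=0$ and $d_\Gamma=1$ \cite[Proposition~1.6.3]{Sti}.

Finally, we recall Zariski's Connectedness Theorem, in the form given by Stein
factorization over an arbitrary base \cite[Tag~03H2]{Stacks}.

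\begin{thm}\label{T:Zariski}
If $\mc X$ is a proper $T$-scheme with $H^0(\mc X,\mc O_{\mc X})=T$, then
$\mc X\times_Tk$ is geometrically connected over $k$.
\end{thm}

\section{Counting non-ruled components of a curve}

Let $Y$ be a curve over a field $k$ with $H^0(Y,\mc O_Y)=k$, and set
$\gamma=\dim_kH^1(Y,\mc O_Y)$. Then $Y$ is connected and
$\chi(\mc O_Y)=1-\gamma$. In this section $\Gamma$ runs over the irreducible
components of $Y$.

\begin{lem}\label{L:add}
For every nonempty closed subset $Z$ of $Y$ we have
$$\sum_{\Gamma\not\subseteq Z}r_\Gamma(g_\Gamma+d_\Gamma-1)
\ \leq\ \chi(\mc O_Z)+\gamma-1.$$
\end{lem}
\begin{proof}
We use induction on the number of summands. If $Z=Y$, both sides vanish.
Otherwise, as $Y$ is connected, some component $\Gamma\not\subseteq Z$ meets
$Z$. Let $Z'=Z\cup\Gamma$, let $\nu:\wt\Gamma\to Z'$ be the natural map, and
choose $Q\in\wt\Gamma$ with $\nu(Q)\in Z$. Let $\mc J$ be the ideal sheaf of
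$Z$ in $Z'$. Since $Z'$ is reduced, pulling back functions embeds $\mc J$ in
$\nu_\ast\mc O_{\wt\Gamma}(-Q)$. The cokernel is supported on the finite set
formed by $Z\cap\Gamma$ and the non-regular points of $\Gamma$. Hence
$$\chi(\mc O_{Z'})-\chi(\mc O_Z)=\chi(\mc J)
\leq r_\Gamma(1-g_\Gamma-\deg Q)\leq-r_\Gamma(g_\Gamma+d_\Gamma-1),$$
and the statement for $Z$ follows from that for $Z'$.
\end{proof}

\begin{prop}\label{P:count}
Let $s$ be the number of components with $d_\Gamma\geq2$.
\begin{enumerate}[$(a)$]
\item We have $s+\sum_\Gamma r_\Gamma g_\Gamma\leq\gamma+1$.
\item If $Y$ has a $k$-rational point or a component with $g_\Gamma\geq1$,
then $Y$ has at most $\gamma$ non-ruled components.
\end{enumerate}
\end{prop}
\begin{proof}
$(a)$ The sheaf $\mc O_Y$ embeds in the direct sum of the direct images of the
$\mc O_{\wt\Gamma}$ with a cokernel of finite support. The induced map on
$H^1$ is therefore onto, so $\sum_\Gamma r_\Gamma g_\Gamma\leq\gamma$. This
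settles the case $s\leq1$. If $s\geq2$, choose among the components with
$d_\Gamma\geq2$ one with minimal $r_\Gamma$, and call it $Z$. As
$\chi(\mc O_Z)\leq r_Z-r_Zg_Z$, Lemma~\ref{L:add} yields
$$(s-1)r_Z+\sum_\Gamma r_\Gamma g_\Gamma\leq r_Z+\gamma-1.$$
The claim follows because $(s-2)r_Z\geq s-2$.

$(b)$ The summands in Lemma~\ref{L:add} are nonnegative integers, and they are
positive for non-ruled $\Gamma$. If $Z$ is a rational point, then
$\chi(\mc O_Z)=1$, so there are at most $\gamma$ non-ruled components. If $Z$
is a component with $g_Z\geq1$, then $\chi(\mc O_Z)\leq0$, so there are at
most $\gamma-1$ of them apart from $Z$.
\end{proof}

\section{The reduction of a function field}

We return to $F/K$ and $v_0$, and we assume that $K$ is the constant field of
$F/K$. Set $g=\gen(F/K)$ and fix $x\in F\smallsetminus K$. Let $A$, $B$ and
$C$ be the integral closures in $F$ of $K[x]$, $K[x^{-1}]$ and $K[x,x^{-1}]$.
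The regular projective curve over $K$ with function field $F$ is covered by
$\Spec A$ and $\Spec B$, which meet in $\Spec C$. Its \v Cech cohomology gives
$$A\cap B=K\qquad\text{and}\qquad\dim_KC/(A+B)=g.$$

For $f\in F$ set $w(f)=\min\{v(f)\mid v\in V_x\}$. For $f,h\in F$ and
$n\geq1$ we have
$$w(f+h)\geq\min\{w(f),w(h)\},\quad w(f^n)=nw(f),\quad w(fh)\geq w(f)+w(h),$$
with equality in the last relation if $h\in K(x)$. Let
$$R=\{f\in F\mid w(f)\geq0\}\qquad\text{and}\qquad
M=\prod_{v\in V_x}\kappa_v.$$
The residue map $R\to M$, $f\mapsto\ovl f$, has kernel $\{f\mid w(f)>0\}$, and
it is onto by \eqref{E:approx}. We denote the images of $A\cap R$, $B\cap R$
and $C\cap R$ by $\ovl A$, $\ovl B$ and $\ovl C$.

If $v'$ extends the Gauss valuation to an algebraic closure of $K(x)$, then
$v'\circ\sigma\in V_x$ for every $K(x)$-embedding $\sigma$ of $F$ in this
closure. So all conjugates of $f\in F$ have value at least $w(f)$. Taking
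elementary symmetric functions, we obtain:
\begin{enumerate}
\item[$(\ast)$] \textit{For $f\in A\cap R$, the non-leading coefficients of
the minimal polynomial of $f$ over $K(x)$ lie in $T[x]$, and they lie in
$\mfm[x]$ if $\ovl f=0$.}
\end{enumerate}
The same holds for $B$ with polynomials in $x^{-1}$, and for $C$ with Laurent
polynomials.

\begin{lem}\label{L:curve}
The schemes $\Spec\ovl A$ and $\Spec\ovl B$ glue along $\Spec\ovl C$ to a
curve $Y$ over~$k$. Its components correspond to the valuations $v\in V_x$,
and their function fields are the fields $\kappa_v$. If $v_0$ has an extension
to $F$ with residue field $k$, then $Y$ has a $k$-rational point.
\end{lem}
\begin{proof}
By $(\ast)$, the ring $\ovl A$ lies in the integral closure of $k[\ovl x]$ in
$M$, so it is a finite torsion-free $k[\ovl x]$-module. The same holds for
$\ovl B$ over $k[\ovl x^{-1}]$. From $A[x^{-1}]=C=B[x]$ we get
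$\ovl A[\ovl x^{-1}]=\ovl C=\ovl B[\ovl x]$. Gluing thus gives a reduced
scheme $Y$, finite over $\mathbb P^1_k$, all of whose components dominate
$\mathbb P^1_k$. For $f\in R$ there is a nonzero $p\in K[x]$ with $pf\in A$,
and we can scale $p$ so that $w(p)=0$. Hence
$\ovl A\otimes_{k[\ovl x]}k(\ovl x)=M$, which identifies the components and
their function fields.

Let $\mc O$ be the ring of an extension of $v_0$ to $F$ with residue field
$k$. By symmetry between $x$ and $x^{-1}$, we may assume that $x\in\mc O$.
Then $(\ast)$ shows that $A\cap R\subseteq\mc O$ and that the residue map
$A\cap R\to k$ factors through $\ovl A$. This gives a rational point.
\end{proof}

We have $H^0(Y,\mc O_Y)=\ovl A\cap\ovl B$ and
$H^1(Y,\mc O_Y)=\ovl C/(\ovl A+\ovl B)$. Set $k_0=\ovl A\cap\ovl B$.

\begin{lem}\label{L:k0}
The finite $k$-algebra $k_0$ is a purely inseparable field extension of~$k$.
\end{lem}
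\begin{proof}
Let $a\in A\cap R$ and $b\in B\cap R$ with $\ovl a=\ovl b$. As $k_0$ is
reduced, it suffices to show that $\ovl a^{\,q}\in k$ for some power $q$ of
the characteristic exponent of $k$. Choose $n$ with $x^nb\in A$ and
$x^{-n}a\in B$, and set
$$A_0=T[x,a,x^nb],\qquad B_0=T[x^{-1},x^{-n}a,b],\qquad
C_0=T[x,x^{-1},a,b].$$
Glue $\Spec A_0$ and $\Spec B_0$ along $\Spec C_0$. The resulting scheme
$\mc X$ is finite over $\mathbb P^1_T$ by $(\ast)$, and
$H^0(\mc X,\mc O_{\mc X})=A_0\cap B_0=T$ because $A\cap B\cap R=T$. Let $X$ be
its closed fiber, with the reduced structure. By Theorem~\ref{T:Zariski}, $X$
is geometrically connected, so $H^0(X,\mc O_X)$ is a purely inseparable field
extension of $k$. By $(\ast)$, $a-b$ is nilpotent modulo $\mfm C_0$, so $a$
and $b$ define an element of $H^0(X,\mc O_X)$. Hence $a^q-c$ is nilpotent
modulo $\mfm A_0$ for some $q$ as above and some $c\in T$. As $M$ is reduced,
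we get $\ovl a^{\,q}=\ovl c\in k$.
\end{proof}

To compare $\ovl C/(\ovl A+\ovl B)$ with $C/(A+B)$, we would like to scale a
linear relation and then take residues. Scalars from $K$ do not suffice for
this, as $w$ may take values outside $v_0(K^\times)$. We therefore call
$u\in A$ \textit{almost constant} if $u=0$ or $w(u-b)>w(u)$ for some $b\in B$.

\begin{lem}\label{L:scale}
Let $u_0,\dots,u_n\in A$ be almost constant and not all zero. Set
$\mu=\min_iw(u_i)$ and $I=\{f\in F\mid w(f)\geq\mu\}$. There is an $R$-linear
map $\varphi:I\to M$ with $\varphi(A\cap I)\subseteq\ovl A$ and
$\varphi(B\cap I)\subseteq\ovl B$ such that $\varphi(u_0),\dots,\varphi(u_n)$
lie in $k_0$ and are not all zero.
\end{lem}
\begin{proof}
Choose $u$ among the $u_i$ with $w(u)=\mu$, and $b\in B$ with $w(u-b)>\mu$.
As $\mu\in\Delta$, there are an integer $e\geq1$ and $c\in K^\times$ with
$v_0(c)=-e\mu$. Since $w(u^{e-1}-b^{e-1})>(e-1)\mu$, we can set
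$$\varphi(f)=\ovl{cu^{e-1}f}=\ovl{cb^{e-1}f}\qquad\text{for }f\in I.$$
The two expressions give the two inclusions. As $\varphi(f)=0$ whenever
$w(f)>\mu$, each $u_i$ has the same image as some element of $B\cap I$, so
$\varphi(u_i)\in\ovl A\cap\ovl B=k_0$. Finally, $\varphi(u)\neq0$ because
$w(cu^e)=0$.
\end{proof}

\begin{prop}\label{P:genus}
We have $\dim_{k_0}H^1(Y,\mc O_Y)\leq g$.
\end{prop}
\begin{proof}
Let $U$ be a $K$-subspace of $A$ consisting of almost constant elements, for
example $U=K$. A relation $\sum u_ix^i=0$ with $u_i\in U$ not all zero would,
by Lemma~\ref{L:scale}, make $\ovl x$ algebraic over $k_0$ and hence over $k$.
So $U\otimes_KK[x]\to F$ is injective, whereby $\dim_KU\leq[F:K(x)]$. We may
therefore choose $U$ of maximal dimension $m$, and $m\geq1$.

Suppose that there are $f_0,\dots,f_g\in C\cap R$ whose residues are
$k_0$-linearly independent modulo $\ovl A+\ovl B$. Consider the $K$-vector
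space
$$N=\Big\{(a,b,u_0,\dots,u_g)\in A\times B\times U^{g+1}\ \Big|\
a-b=\sum_{i=0}^gu_if_i\Big\}.$$
The projection $N\to U^{g+1}$ has kernel isomorphic to $A\cap B=K$, and its
image is the kernel of a linear map $U^{g+1}\to C/(A+B)$. Hence
$$\dim_KN\geq1+(g+1)m-g\geq m+1.$$

We claim that in every nonzero element of $N$, the entry $a$ is nonzero and
almost constant. If all $u_i$ vanish, then $a=b\in K^\times$. Otherwise take
$\mu$ and $\varphi$ as in Lemma~\ref{L:scale}, and note that $w(a-b)\geq\mu$.
If $w(a)\geq\mu$, then also $w(b)\geq\mu$, and
$$\sum_{i=0}^g\varphi(u_i)\ovl{f_i}=\varphi(a)-\varphi(b)\in\ovl A+\ovl B$$
contradicts the choice of the $f_i$. So $w(a)<\mu\leq w(a-b)$, which proves
the claim.

Thus the projection $N\to A$ is injective, and its image consists of almost
constant elements. This contradicts the maximality of $m$.
\end{proof}

\section{The bound}

We write $[\ell:k]_\sep$ for the separable degree of a finite extension
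$\ell/k$. For $T$ discrete and $k$ perfect, the following statement gives
\cite[Theorem~5.3]{BG}.

\begin{thm}\label{T:main}
Let $F/K$ be a function field in one variable with constant field $K$, and let
$T$ be a valuation ring of $K$ with residue field $k$. Then
\begin{equation}\label{E:main}
|\Omega_T^\ast(F)|\ \leq\ |\Omega_T^\circ(F)|
+\!\!\sum_{v\in\Omega_T^\ast(F)}\!\![\ell_v:k]_\sep\cdot\gen(\kappa_v/k)
\ \leq\ \gen(F/K)+1.
\end{equation}
If $|\Omega_T^\ast(F)|=\gen(F/K)+1$, then
$\Omega_T^\ast(F)=\Omega_T^\circ(F)$ and no extension of $T$ to $F$ has
residue field $k$; in particular, there is then no $\zz$-valuation $v$ on $F$
with $K\subseteq\mc O_v$ such that $T$ is totally ramified in $\kappa_v/K$.
\end{thm}
\begin{proof}
Let $S$ be a finite subset of $\Omega_T^\ast(F)$. By Lemma~\ref{L:x}, we have
$S\subseteq V_x$ for some~$x$. Let $Y$ and $k_0$ be as in Section~4. We view
$Y$ as a curve over the field $k_0=H^0(Y,\mc O_Y)$. Then Section~3 applies,
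and $\gamma\leq\gen(F/K)$ by Proposition~\ref{P:genus}.

The component $\Gamma$ corresponding to $v\in S$ is not ruled, and
$g_\Gamma=\gen(\kappa_v/k)$. In particular, $d_\Gamma\geq2$ if
$v\in\Omega_T^\circ(F)$. Moreover
$r_\Gamma=[\ell_v:k_0]\geq[\ell_v:k]_\sep$ by Lemma~\ref{L:k0}. Hence
Proposition~\ref{P:count}$(a)$ gives
$$|S\cap\Omega_T^\circ(F)|+\sum_{v\in S}[\ell_v:k]_\sep\cdot\gen(\kappa_v/k)
\ \leq\ \gen(F/K)+1.$$
Each $v\in S$ contributes at least $1$ to the left hand side. So
$\Omega_T^\ast(F)$ is finite, and taking $S=\Omega_T^\ast(F)$ we obtain
\eqref{E:main}.

Keep this choice of $S$ and assume that $|S|=\gen(F/K)+1$. Then $Y$ has more
than $\gamma$ non-ruled components. By Proposition~\ref{P:count}$(b)$, all
components have $g_\Gamma=0$, so $\Omega_T^\ast(F)=\Omega_T^\circ(F)$, and
$Y$ has no $k_0$-rational point. As $k_0$ embeds in the residue field of every
point, $Y$ has no $k$-rational point either. By Lemma~\ref{L:curve}, no
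extension of $T$ to $F$ has residue field $k$.

Finally, suppose that $K\subseteq\mc O_v$ and that $T$ is totally ramified in
$\kappa_v/K$. Then $T$ extends to a valuation ring of $\kappa_v$ with residue
field $k$. Its preimage in $\mc O_v$ is an extension of $T$ to $F$ with
residue field $k$, which we have just excluded.
\end{proof}

\begin{rem}
For $F=K(x)$, composing the $x$-adic valuation with $v_0$ gives an extension
of $T$ with residue field $k$. So Theorem~\ref{T:main} yields
$\Omega_T^\ast(K(x))=\emptyset$, which is Ohm's theorem.
\end{rem}

\end{document}
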